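\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\si}{si}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}

\title[Normality and the zeta function for $\Re s<1$]{Normality of real numbers and\\ the Riemann zeta function in the half-plane $\Re s<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A real number $\alpha$ is normal to base $b$ when $(b^h\alpha)_{h\ge1}$ is uniformly distributed modulo $1$. For algebraic irrational $\alpha>0$, Kanado and Saito expressed a twisted sum of $\zeta(-k+2\pi in/\log b)$ over $1\le|n|\le N$ in terms of this sequence, with an error $o(\log N)$. We determine the size of this error for every irrational $\alpha>0$. For $k\ge1$ it is bounded and has no limit. For $k=0$ its maximum is essentially half the length of the longest run of the digit $0$ or $b-1$. These results come from a formula with bounded error that holds for all real $\alpha>0$ and $b>1$, with $-k$ replaced by any complex number of real part less than $1$. We also refine that formula to one with a power-saving error. As a consequence, the normality criterion of Kanado and Saito holds for all positive real numbers, and a set of values of $k$ suffices for it exactly when it contains infinitely many odd integers.
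\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $b\ge2$ and a real number $\alpha>0$, and write $c_j=\lfloor b\{b^{j-1}\alpha\}\rfloor$ for the $j$-th digit of $\alpha$ after the point. The number $\alpha$ is \textit{normal} to base $b$ if, for each $r$, every word of $r$ digits occurs in $c_1c_2\cdots$ with frequency $b^{-r}$. An equivalent condition is that $(b^h\alpha)_{h\ge1}$ be uniformly distributed modulo $1$ \cite[Theorem~4.14]{Bugeaud}. Almost every real number is normal \cite{Borel1909}. Borel's conjecture \cite{Borel1950} that this includes all algebraic irrational numbers is, to our knowledge, still open.

Kanado and Saito connected this problem with the Riemann zeta function, first for the simple normality of $2^{p/q}$ \cite{KS1} and then for the normality of algebraic numbers \cite{KS2}. Put $e(x)=e^{2\pi ix}$ and $\psi_k(x)=B_k(\{x\})$, where $B_k(x)$ is the $k$-th Bernoulli polynomial, with the convention that $\psi_1$ vanishes at the integers. For integers $k\ge0$ and $N\ge2$, define
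\begin{align*}
M_k(N)&=\frac{(k+1)!}{(2\pi i)^{k+1}}\sum_{1\le|n|\le N}\zeta\left(-k+\frac{2\pi in}{\log b}\right)\frac{e(n\log_b\alpha)}{n^{k+1}},\\
E_k(N)&=M_k(N)+\frac1{\log^kb}\sum_{0<h<\log_bN}\psi_{k+1}(b^h\alpha).
\end{align*}
Their main theorem \cite[Theorem~1.1]{KS2} is that, if $\alpha$ is algebraic and irrational, then
\begin{equation}\label{eq:KS}
E_k(N)=o(\log N)\qquad(k=0,1,2,\ldots).
\end{equation}
They derive it from two estimates valid for all real $\alpha>0$ and $b>1$ \cite[Theorems~2.1 and 2.2]{KS2}. For $k\ge1$ they prove $E_k(N)\ll\log\log N$. For $k=0$ they prove a formula in which $\psi_1$ is replaced by partial sums of its Fourier series, with the error $O((\log N)^{2/3}(\log\log N)^{5/9})$, and they pass to \eqref{eq:KS} by Ridout's theorem. We know of no later improvement.

Our first theorem reduces both errors to $O(1)$. Let $\delta(x)=x-\lfloor x+1/2\rfloor$ and $\|x\|=|\delta(x)|$, and let $\si(u)=-\int_u^\infty v^{-1}\sin v\,dv$ be the sine integral.

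\begin{theorem}\label{thm:main}
Let $\alpha>0$ and $b>1$ be real numbers. Then
\[
E_k(N)=O_{k,b,\alpha}(1)\qquad\text{for every integer }k\ge1,
\]
and
\begin{equation}\label{eq:E0}
E_0(N)=\frac1\pi\sum_{0<h<\log_bN}\sgn(\delta(b^h\alpha))\,\si\left(\frac{2\pi N\|b^h\alpha\|}{b^h\alpha\log b}\right)+O_{b,\alpha}(1).
\end{equation}
\end{theorem}

The first bound is best possible, and the sum in \eqref{eq:E0} cannot be dropped. To state this, let $\ell(H)$ be the greatest length of a string of consecutive digits in $c_1\cdots c_H$ that are all $0$ or all $b-1$.

\begin{theorem}\label{thm:sharp}
Let $\alpha>0$ be irrational and let $b\ge2$ be an integer. For every $k\ge1$, the sequence $E_k(N)$ has no limit as $N\to\infty$. For $k=0$, we have
\[
\max_{2\le N\le b^H}|E_0(N)|=\frac{\ell(H)}2+O_{b,\alpha}\bigl(\log(\ell(H)+2)\bigr)\qquad(H=1,2,\ldots).
\]
\end{theorem}

Hence, for irrational $\alpha$, the case $k=0$ of \eqref{eq:KS} holds if and only if $\ell(H)=o(H)$. Also, $E_0$ is unbounded for every normal number. For almost all $\alpha$ we have $\ell(H)\sim\log_bH$ \cite{ER}, and so $\max_{N\le X}|E_0(N)|\sim(\log\log X)/(2\log b)$. For algebraic $\alpha$ we do not improve the bound $o(\log N)$ on $E_0$ itself. By Theorem~\ref{thm:sharp}, that is the same problem as improving the bound $\ell(H)=o(H)$ given by Ridout's theorem.

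If the Fourier series are left truncated, the error is bounded for $k=0$ as well, and it remains bounded throughout the critical strip.

\begin{theorem}\label{thm:strip}
Let $\alpha>0$ be irrational and let $b\ge2$ be an integer. The formula
\begin{equation}\label{eq:strip}
\begin{split}
&\sum_{n=1}^N\zeta\left(s+\frac{2\pi in}{\log b}\right)\frac{e(n\log_b\alpha)}{n^{1-s}}\\
&\qquad=(\log b)^s\sum_{h\ge1}\ \sum_{1\le m\le N/(b^h\alpha\log b)}\frac{e(mb^h\alpha)}{m^{1-s}}+O_{s,b,\alpha}(1)
\end{split}
\end{equation}
holds for every complex $s$ with $\Re s\le1/2$. If $\alpha$ is algebraic, it holds for every complex $s$ with $\Re s<1$.

Neither half-plane can be replaced by a larger one. For $\alpha=\sum_{n\ge1}b^{-n!}$ the formula fails whenever $1/2<\Re s<1$, and at $s=1$ it fails for every $\alpha$.
\end{theorem}

In Section~\ref{sec:general} we show that a small change in the range of $m$ gives a formula valid for $\Re s<1$ with no hypothesis on $\alpha$.

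Kanado and Saito deduced from \eqref{eq:KS} that an algebraic irrational $\alpha$ is normal if and only if $M_k(N)=o(\log N)$ for all $k\ge0$ \cite[Corollary~1.2]{KS2}. We remove the algebraicity and determine which $k$ are needed.

\begin{corollary}\label{cor:normal}
Let $b\ge2$ be an integer and let $K$ be a set of non-negative integers. The equivalence
\[
\alpha\text{ is normal to base }b\iff M_k(N)=o(\log N)\text{ for every }k\in K
\]
holds for all real $\alpha>0$ if and only if $K$ contains infinitely many odd integers.
\end{corollary}

\begin{notation}
We write $s=\sigma+i\tau$ and $\log_bx=\log x/\log b$, and $\{x\}$ is the fractional part of $x$. The symbol $\one_P$ is $1$ or $0$ according as $P$ is true or false. A sum over $m\le U$ runs over positive integers. Complex powers have their principal values. Subscripts on $O$ list the parameters on which the constant may depend, and we omit them in proofs.
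\end{notation}

\section{General results and proofs of their consequences}\label{sec:general}

We now state three theorems and deduce from them everything in the introduction. Let $\alpha>0$ and $b>1$ be real, and let $\sigma<1$. Put $d=1/\log b$ and
\[
Z(N)=\sum_{n=1}^N\zeta(s+2\pi idn)\frac{\alpha^{2\pi idn}}{n^{1-s}},\qquad
\cO=\{b^h\alpha:h\in\mathbb Z\},\qquad\cX=\cO\cap[1/2,\infty).
\]
Write $\langle x\rangle=\lfloor x+1/2\rfloor$. For $x\ge1/2$, let $x^*$ be the logarithmic mean of $x$ and $\langle x\rangle$:
\[
x^*=\frac{x-\langle x\rangle}{\log x-\log\langle x\rangle}\quad(x\notin\mathbb Z),\qquad x^*=x\quad(x\in\mathbb Z).
\]
It lies between $x$ and $\langle x\rangle$, so that
\begin{equation}\label{eq:star}
|x^*-x|\le\|x\|,\qquad 2x/3\le x^*\le2x.
\end{equation}

\begin{theorem}\label{thm:bounded}
For all real $\alpha>0$ and $b>1$, all $s$ with $\sigma<1$, and all integers $N\ge1$,
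\begin{equation}\label{eq:bounded}
d^sZ(N)=\sum_{x\in\cX}\ \sum_{m\le dN/x^*}\frac{e(mx)}{m^{1-s}}+O_{b,s}(1).
\end{equation}
\end{theorem}

The remainder becomes a constant, up to a power of $N$, once the short inner sums are cut off by a Fresnel integral. For $y,Y>0$, put
\begin{gather*}
\Phi(u)=e(1/8)\int_{-\infty}^ue(-v^2/2)\,dv,\\
W(y,Y)=\Phi\Bigl(\sgn(Y-y)\sqrt{2(Y\log(Y/y)-Y+y)}\Bigr).
\end{gather*}
Define
\begin{gather*}
A(x,Y)=\sum_{m\le Y/x^*}\frac{e(mx)}{m^{1-s}},\qquad
\widetilde A(x,Y)=\sum_{m\le2Y/x}W(mx,Y)\frac{e(mx)}{m^{1-s}},\\
S(Y)=\sum_{x\in\cX,\ x\le\sqrt Y}A(x,Y)+\sum_{x\in\cX,\ x>\sqrt Y}\widetilde A(x,Y).
\end{gather*}
Both $A(x,Y)$ and $\widetilde A(x,Y)$ vanish for $x>2Y$.

\begin{theorem}\label{thm:power}
In the setting of Theorem~\ref{thm:bounded}, let $\kappa=\frac12\min(1,1-\sigma)$. There is a constant $C=C(\alpha,b,s)=O_{b,s}(1)$ such that, for every $\epsilon>0$,
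\[
d^sZ(N)=S\bigl(d(N+1/2)\bigr)+C+O_{b,s,\epsilon}(N^{-\kappa+\epsilon}).
\]
\end{theorem}

Both theorems are uniform in $\alpha$. For $\sigma\le0$, the last error is within a factor $N^\epsilon$ of the size of a single term of $Z(N)$. The third theorem says when the logarithmic mean is needed.

\begin{theorem}\label{thm:unstar}
If $\sigma\le1/2$, then \eqref{eq:bounded} remains true with $x$ in place of $x^*$. If $1/2<\sigma<1$, then it remains true, with the error $O_{\alpha,b,s}(1)$, provided that
\begin{equation}\label{eq:dioph}
\inf\bigl\{x^{(1-\sigma)/(2\sigma-1)}\|x\|:x\in\cX\setminus\mathbb Z\bigr\}>0.
\end{equation}
When $b$ is an integer and $1/2<\sigma<1$, the condition \eqref{eq:dioph} is also necessary.
\end{theorem}

Here $\inf\emptyset=\infty$. The three theorems are proved in Section~\ref{sec:proofs}. The following standard lemma is used there and in the deductions below.

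\begin{lemma}\label{lem:sumint}
Let $\sigma<1$. For real $x$ and $0<U_1\le U_2$,
\[
\sum_{U_1<m\le U_2}\frac{e(mx)}{m^{1-s}}=\int_{U_1}^{U_2}v^{s-1}e(\delta(x)v)\,dv+O_s(U_1^{\sigma-1}).
\]
If $x\notin\mathbb Z$, the integral is $O_s(U_1^{\sigma-1}/\|x\|)$.
\end{lemma}

\begin{proof}
Write $\delta=\delta(x)$. The function $\sum_{m\le v}e(m\delta)-\int_0^ve(u\delta)\,du$ is bounded uniformly for $v\ge0$ and $|\delta|\le1/2$, since for integral $v$ and $\delta\ne0$ it equals
\[
(e(v\delta)-1)\left(\frac{e(\delta)}{e(\delta)-1}-\frac1{2\pi i\delta}\right).
\]
Partial summation gives the first assertion, and integration by parts gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:unstar}]
The sums
\[
F_k(x,U)=\frac{(k+1)!}{(2\pi i)^{k+1}}\sum_{1\le|m|\le U}\frac{e(mx)}{m^{k+1}}
\]
are the partial sums of the Fourier series of $-\psi_{k+1}(x)$. They converge to it and are bounded uniformly in $x$ and $U$, including when $k=0$. Take $s=-k$ in Theorem~\ref{thm:unstar}, and add $(-1)^{k+1}$ times the complex conjugate. This gives
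\[
M_k(N)=d^k\sum_{x\in\cX,\ x\le dN}F_k(x,dN/x)+O(1).
\]
By adding or removing $O(1)$ terms, we may let $x$ run over the numbers $b^h\alpha$ with $0<h<\log_bN$. For these, $U=dN/x\gg1$, and the sum of $1/U$ is $O(1)$.

If $k\ge1$, then $F_k(x,U)=-\psi_{k+1}(x)+O(1/U)$. If $k=0$, the imaginary part of Lemma~\ref{lem:sumint} with $s=0$ and $U_2\to\infty$ gives
\[
F_0(x,U)+\psi_1(x)=-\sum_{m>U}\frac{\sin2\pi mx}{\pi m}
=\frac{\sgn\delta(x)}\pi\si(2\pi U\|x\|)+O(1/U).
\]
Summing over $x$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $k\ge1$. The functional equation gives $M_k(N+1)-M_k(N)\ll N^{-1/2}$, and so
\[
E_k(b^h+1)-E_k(b^h)=d^k\psi_{k+1}(b^h\alpha)+o(1).
\]
Suppose that $E_k(N)$ converges. Then each limit point of $(\{b^h\alpha\})_{h\ge1}$ is a zero of $B_{k+1}(x)$, so there are at most $k+1$ of them. Hence at most $2k+2$ words of any given length occur infinitely often in $c_1c_2\cdots$. With $r=2k+2$, some tail of this sequence therefore contains at most $r$ different words of length $r$. By the theorem of Morse and Hedlund \cite{MH}, such a sequence is eventually periodic. This contradicts the irrationality of $\alpha$.

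Now let $k=0$. Put $\ell=\ell(H)$, $t=\lceil\log_b(\ell+2)\rceil$ and $\mu_h=\delta(b^h\alpha)/(b^h\alpha)$. For $N\le b^H$ and $n=\lfloor\log_bN\rfloor$, the formula \eqref{eq:E0} reads
\[
E_0(N)=\sum_{h=1}^nr_h+O(1),\qquad r_h=\frac{\sgn\mu_h}\pi\si(2\pi dN|\mu_h|).
\]
For $u>0$ we have $|\si(u)|\le\min(\pi/2,2/u)$ and $\si(u)=-\pi/2+O(u)$.

Divide $\{1,\ldots,H\}$ into \textit{blocks}, the maximal intervals $[p,q]$ on which $\mu_h$ is constant. For a block we have $\|b^p\alpha\|\le b^{p-q}/2$, so $c_{p+1},\ldots,c_q$ are all $0$ or all $b-1$. Thus $q-p\le\ell$. Moreover, $\|b^h\alpha\|<1/(2b)$ implies $\mu_{h+1}=\mu_h$, so $|\mu_q|\gg b^{-q}$ if $q<H$. The blocks with $q\le n-t$ therefore contribute
\begin{equation}\label{eq:oldblocks}
\ll(\ell+1)\sum_{q\le n-t}b^{q-n}\ll1
\end{equation}
to $\sum r_h$. Every other index $h\le n$ exceeds $n-t-\ell$. Hence $|E_0(N)|\le(\ell+t)/2+O(1)$.

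For the lower bound we may assume that $\ell$ is large, and in particular that $\ell>2t$. Let $c_{v+1},\ldots,c_{v+\ell}$ be all $0$ or all $b-1$, where $v+\ell\le H$. Take $n=v+\ell-t$ and $N=b^n$. For $v<h\le n$, the numbers $\mu_h$ have the same sign and $\|b^h\alpha\|\le b^{h-v-\ell}$. Thus $N|\mu_h|\ll b^{-t}\le1/\ell$, and these indices contribute $\pm(\ell-t)/2+O(1)$. An index $h\le v$ in the block of $v+1$ has $r_h=r_{v+1}$, which has that same sign. The remaining indices lie in blocks with $q\le v\le n-t$, and \eqref{eq:oldblocks} applies to them. Hence $|E_0(N)|\ge(\ell-t)/2-O(1)$.
\end{proof}

\begin{theorem}[Ridout \cite{Ridout}]\label{thm:Ridout}
If $\alpha$ is a real algebraic irrational number, $b\ge2$ is an integer and $\epsilon>0$, then $\|b^h\alpha\|\gg_{\alpha,b,\epsilon}b^{-\epsilon h}$ for all $h\ge0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:strip} assuming Theorem~\ref{thm:unstar}]
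The sets $\cX$ and $\{b^h\alpha:h\ge1\}$ differ in finitely many irrational numbers $x$, and for each of them $\sum_me(mx)m^{s-1}$ converges when $\sigma<1$. So \eqref{eq:strip} is equivalent to the formula in Theorem~\ref{thm:unstar}. Let $1/2<\sigma<1$. For algebraic $\alpha$, the condition \eqref{eq:dioph} follows from Theorem~\ref{thm:Ridout}. For $\alpha=\sum b^{-n!}$ it fails, because $\|b^{n!}\alpha\|\le2b^{-n\cdot n!}$.

At $s=1$, the double sum in \eqref{eq:strip} equals $\sum_{q\le dN/\alpha}v_b(q)e(q\alpha)$, where $v_b(q)$ is the largest $h$ with $b^h\mid q$. Let $N$ be the least integer with $dN/\alpha\ge b^H$. In passing from $N-1$ to $N$, this sum gains the term $He(b^H\alpha)$. It also gains $O(1)$ terms with $0<|q-b^H|\le d/\alpha$, and for these $v_b(q)=O(1)$. So it changes by $\gg\log N$. The left side changes by $|\zeta(1+2\pi idN)|\ll\log N/\log\log N$ \cite[Theorem~5.16]{Titchmarsh}. Hence \eqref{eq:strip} fails.
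\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:normal}]
Let $\nu_H$ be the average of the point masses at $b\alpha,\ldots,b^H\alpha$ on $\mathbb T=\mathbb R/\mathbb Z$. We claim that if $\nu_H\to\nu$ weakly and $\nu(\{0\})=0$, then
\begin{equation}\label{eq:limit}
\lim_{N\to\infty}\frac{M_k(N)}{\log_bN}=-d^k\int_{\mathbb T}\psi_{k+1}\,d\nu\qquad(k\ge0).
\end{equation}
Since $\psi_{k+1}$ is bounded and is continuous away from $0$, it suffices by Theorem~\ref{thm:main} to show that the sum in \eqref{eq:E0} is $o(\log N)$. For $\eta>0$, the terms with $\|b^h\alpha\|>\eta$ contribute $O(1/\eta)$. The number of other terms is at most $(\nu([-\eta,\eta])+o(1))\log_bN$. Letting $\eta\to0$ proves the claim. In particular, a normal number satisfies $M_k(N)=o(\log N)$ for every $k\ge0$.

Next suppose that $M_k(N)=o(\log N)$ for infinitely many odd $k$. Let $\nu$ be any weak limit point of $(\nu_H)$. It is invariant under $x\mapsto bx$. By Theorem~\ref{thm:main}, each of these $k$ satisfies $\int\psi_{k+1}\,d\nu=0$, that is,
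\[
\sum_{m\ge1}\frac{a_m}{m^{k+1}}=0,\qquad a_m=\int_{\mathbb T}\cos(2\pi mx)\,d\nu(x).
\]
If $m_0$ were the least index with $a_{m_0}\ne0$, multiplying by $m_0^{k+1}$ and letting $k\to\infty$ would give a contradiction. So the average of $\nu$ and its reflection is Lebesgue measure, and $\nu$ is absolutely continuous. We finish as in Piatetski-Shapiro's normality criterion. For $m\ne0$, invariance and the Riemann--Lebesgue lemma give $\widehat\nu(m)=\lim_{n\to\infty}\widehat\nu(b^nm)=0$. Thus $\nu$ is Lebesgue measure, and $\alpha$ is normal.

Finally, let $K_0$ be a non-empty finite set of positive odd integers. We construct a non-normal $\alpha$ with $M_k(N)=o(\log N)$ for all $k\in K_0$ and all even $k$. Consider the convex combinations of the uniform measures on the periodic orbits of $x\mapsto bx$ other than $\{0\}$. Let $\mathcal P$ be the convex set of those that are invariant under $x\mapsto-x$. We claim that some $\nu\in\mathcal P$ has $\int\psi_{k+1}\,d\nu=0$ for all $k\in K_0$.

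If not, separation of a convex set from a point in $\mathbb R^{K_0}$ gives real numbers $\gamma_k$, not all zero, such that $f=\sum_{k\in K_0}\gamma_k\psi_{k+1}$ satisfies $\int f\,d\nu\ge0$ on $\mathcal P$. As $f$ is even, its sum over each periodic orbit other than $\{0\}$ is non-negative. Its mean over the orbit of $1/(b^n-1)$ tends to $f(0)$, so $f(0)\ge0$ too. For $q\ge2$ coprime to $b$, the set $q^{-1}\mathbb Z/\mathbb Z$ is a union of periodic orbits. The multiplication formula for Bernoulli polynomials gives
\[
T(q):=\sum_{a=0}^{q-1}f(a/q)=\sum_{k\in K_0}\gamma_kB_{k+1}(0)q^{-k}.
\]
Thus $0\le T(q)\le T(q^n)\to0$, and $T(q)=0$ for infinitely many $q$. Since $B_{k+1}(0)\ne0$ for odd $k$, all $\gamma_k$ vanish. This contradiction proves the claim.

The measure $\nu$ just found also annihilates $\psi_{k+1}$ for even $k$, because these functions are odd. Say that $\nu$ gives weight $p_j$ to the orbit of $y_j$, for $1\le j\le r$. Form the digits of $\alpha$ in stages $n=1,2,\ldots$. At stage $n$, write the first $\lfloor p_jn\rfloor$ digits of $y_j$ for $j=1,\ldots,r$ in turn. The joins between these words have density zero, so $\nu_H\to\nu$. Hence $\alpha$ is not normal, and \eqref{eq:limit} shows that it has the required property.
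\end{proof}

We end this section with the untwisted case. For negative integers $s$, the coefficient of $\log N$ below agrees with \cite[Corollary~2.5]{KS2}. For $0<\sigma<1$, the leading term corresponds to the mean value $(1-b^{-s})^{-1}$ found by Steuding and Wegert \cite{SW}.

\begin{corollary}
Let $b\ge2$ be an integer, and let $\sigma<1$ and $b^s\ne1$. Then
\[
\sum_{n=1}^N\zeta\left(s+\frac{2\pi in}{\log b}\right)\frac1{n^{1-s}}=\frac{N^s}{s(1-b^{-s})}+\frac{\zeta(1-s)}{(\log b)^{1-s}}\log N+O_{b,s}(1).
\]
\end{corollary}

\begin{proof}
Take $\alpha=1$ in Theorem~\ref{thm:bounded}. The element $x=1/2$, if present, contributes $O(1)$. For $x=b^h$ with $1\le x\le dN$, use $\sum_{m\le U}m^{s-1}=U^s/s+\zeta(1-s)+O(U^{\sigma-1})$ with $U=dN/b^h$, and sum over $h$.
\end{proof}

\section{Sketch of the proof of Theorem~\ref{thm:power}}

This section is only a guide, and later arguments do not depend on it. For any $\xi\in\cO$, the terms of $d^sZ(N)$ are residues of
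\[
\zeta(s+z)\left(\frac z{2\pi i}\right)^{s-1}\frac{\xi^z}{1-b^{-z}}
\]
on the imaginary axis. To the right of that axis, the last factor is the sum of $x^z$ over the elements $x\le\xi$ of $\cO$. To the left, it is minus the sum over $x>\xi$. At height about $2\pi Y$ we choose $\xi$ near $\sqrt Y$, as one balances the two sums in an approximate functional equation. This choice makes the horizontal integrals small for every $\sigma<1$.

On the right we use the Dirichlet series of $\zeta$. For each $x$, only the term indexed by $\langle x\rangle$ matters. It oscillates with frequency $\log(x/\langle x\rangle)=\delta(x)/x^*$, which explains the logarithmic mean. On the left we use the functional equation. There the $m$-th term has a stationary point at height $2\pi mx$ and contributes $e(mx)m^{s-1}$.

The ingredients are classical. Values of $\zeta$ at $2\pi in/\log b$ occur in Delange's formula for the sum of digits \cite{Delange}, and they are obtained as residues of kernels of this type in \cite{FGKPT}. Contour integration is also the method of \cite{KS1}, while \cite{KS2} uses Euler--Maclaurin summation and finds the same stationary points. Our treatment of the left side of the contour follows the pattern of Gonek \cite{Gonek}. The Diophantine nature of the powers of $b$ also affects second moments on arithmetic progressions; see \cite{LR,Kobayashi}.

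Section~\ref{sec:residue} sets up the contour. Sections~\ref{sec:right} and \ref{sec:left} evaluate its right and left sides, and Section~\ref{sec:proofs} proves Theorems~\ref{thm:bounded}--\ref{thm:unstar}.

\section{Applying the residue theorem}\label{sec:residue}

Fix $b>1$, $s$ with $\sigma<1$, and $0<\eta<\kappa/4$. From now on, implied constants depend only on $b$, $s$ and $\eta$ unless we say otherwise. Let $N_1<N_2\le2N_1$ be integers, with $N_1$ large in terms of these parameters. Put
\[
Y_1=d(N_1+1/2),\qquad Y_2=d(N_2+1/2),
\]
so that $Y_1<Y_2\le2Y_1$. Let $\xi$ be the largest element of $\cO$ not exceeding $\sqrt{Y_1}$. Then $\xi\asymp\sqrt{Y_1}$. Set
\[
\lambda=\max(\sigma,0)+\eta,\qquad\rho=1-\sigma+\eta,
\]
and note that
\begin{equation}\label{eq:exponents}
\frac{\sigma-1}2\le-\kappa,\qquad\sigma-1+\frac\rho2\le-\kappa+\frac\eta2,\qquad\frac{\lambda-1}2=-\kappa+\frac\eta2.
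\end{equation}
For $\Im z>0$, real $r$ and $x>0$, define
\[
g(z)=\zeta(s+z)\left(\frac z{2\pi i}\right)^{s-1},\qquad
I_r(x)=\frac1{2\pi i}\int_{r+2\pi iY_1}^{r+2\pi iY_2}g(z)x^z\,dz.
\]

\begin{proposition}\label{prop:residue}
We have
\[
d^s\bigl(Z(N_2)-Z(N_1)\bigr)=\sum_{x\in\cO,\ x\le\xi}I_\rho(x)+\sum_{x\in\cO,\ x>\xi}I_{-\lambda}(x)+O(Y_1^{-\kappa+2\eta}).
\]
\end{proposition}

\begin{lemma}[{\cite[Section~5.1]{Titchmarsh}}]\label{lem:convex}
Uniformly for $t\ge2$ and $\beta$ in a fixed compact interval,
\[
\zeta(\beta+it)\ll t^{\max(0,\,(1-\beta)/2,\,1/2-\beta)+\eta}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:residue}]
Let $P(z)=\xi^z/(1-b^{-z})$. Its poles are the points $2\pi idn$ with $n\in\mathbb Z$, and the residues are $d\xi^{2\pi idn}=d\alpha^{2\pi idn}$. Integrate $g(z)P(z)$ counterclockwise around the rectangle
\[
-\lambda\le\Re z\le\rho,\qquad2\pi Y_1\le\Im z\le2\pi Y_2.
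\]
The pole $z=1-s$ of $\zeta(s+z)$ lies outside, since $N_1$ is large. So the sum of the residues is $d^s(Z(N_2)-Z(N_1))$. On the vertical sides we insert the absolutely convergent expansions
\[
P(z)=\sum_{x\in\cO,\ x\le\xi}x^z\quad(\Re z>0),\qquad
P(z)=-\sum_{x\in\cO,\ x>\xi}x^z\quad(\Re z<0).
\]
They give the two sums in the statement.

On a horizontal side, write $r=\Re z$. There $b^{-z}=-b^{-r}$, so $|P(z)|\le\xi^r\ll Y_1^{r/2}$. Lemma~\ref{lem:convex} gives
\[
g(z)P(z)\ll Y_1^{\max(\sigma-1+r/2,\ (\sigma-1)/2,\ -(1+r)/2)+\eta}.
\]
By \eqref{eq:exponents}, this is $O(Y_1^{-\kappa+2\eta})$ for $-\lambda\le r\le\rho$.
\end{proof}

\section{Applying the Dirichlet series}\label{sec:right}

\begin{proposition}\label{prop:right}
We have
\[
\sum_{x\in\cO,\ x\le\xi}I_\rho(x)=\sum_{x\in\cX,\ x\le\xi}\bigl(A(x,Y_2)-A(x,Y_1)\bigr)+O(Y_1^{-\kappa+\eta}).
\]
\end{proposition}

\begin{proof}
Since $\sigma+\rho=1+\eta$, we may integrate term by term:
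\[
I_\rho(x)=\sum_{j\ge1}j^{-s}Q(x/j),\qquad
Q(y)=\frac1{2\pi i}\int_{\rho+2\pi iY_1}^{\rho+2\pi iY_2}\left(\frac z{2\pi i}\right)^{s-1}y^z\,dz.
\]
For $y\ne1$, integration by parts gives $Q(y)\ll y^\rho Y_1^{\sigma-1}/|\log y|$. Further, uniformly for $x>0$,
\[
\sum_{j\ge1,\ j\ne\langle x\rangle}\frac1{j^{1+\eta}|\log(x/j)|}\ll1.
\]
Indeed, $|\log(x/j)|\ge\log2$ unless $x/2\le j\le2x$. In that range we have $x\ge1/2$, $|x-j|\ge1/2$ and $|\log(x/j)|\gg|x-j|/x$, so it contributes $\ll x^{-\eta}\log(x+2)\ll1$. Hence the terms with $j\ne\langle x\rangle$ contribute $O(x^\rho Y_1^{\sigma-1})$ to $I_\rho(x)$. For $x<1/2$ there is no other term.

Let $x\ge1/2$, $j=\langle x\rangle$ and $\delta=\delta(x)$. Since $x/j\asymp1$, moving the path in $Q(x/j)$ to the imaginary axis changes it by $O(Y_1^{\sigma-1})$. We have $\log(x/j)=\delta/x^*$, so the substitution $z=2\pi ix^*v$ yields
\[
j^{-s}Q(x/j)=\left(\frac{x^*}j\right)^s\int_{Y_1/x^*}^{Y_2/x^*}v^{s-1}e(\delta v)\,dv+O(x^{-\sigma}Y_1^{\sigma-1}).
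\]
Here $(x^*/j)^s=1+O(|\delta|)$. By the second part of Lemma~\ref{lem:sumint}, replacing this factor by $1$ costs $O((Y_1/x)^{\sigma-1})$. By the first part, the integral is $A(x,Y_2)-A(x,Y_1)$ with an error of the same size. All these errors are $O(x^\rho Y_1^{\sigma-1})$. Finally, \eqref{eq:exponents} gives
\[
\sum_{x\in\cO,\ x\le\xi}x^\rho Y_1^{\sigma-1}\ll Y_1^{\sigma-1+\rho/2}\le Y_1^{-\kappa+\eta}.\qedhere
\]
\end{proof}

\section{Applying the functional equation and stationary phase}\label{sec:left}

\begin{proposition}\label{prop:left}
We have
\[
\sum_{x\in\cO,\ x>\xi}I_{-\lambda}(x)=\sum_{x\in\cX,\ x>\xi}\bigl(\widetilde A(x,Y_2)-\widetilde A(x,Y_1)\bigr)+O(Y_1^{-\kappa+\eta}).
\]
\end{proposition}

We first compare $W$ with a sharp cutoff, and then evaluate the oscillatory integral that produces it.

\begin{lemma}\label{lem:W}
For all $y,Y>0$,
\[
W(y,Y)=\one_{y\le Y}+O\left(\Bigl(1+\frac{|Y-y|}{\sqrt{\max(y,Y)}}\Bigr)^{-1}\right).
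\]
\end{lemma}

\begin{proof}
Fresnel's integral gives $\Phi(\infty)=1$. Integrating by parts, we get $\Phi(u)=\one_{u\ge0}+O((1+|u|)^{-1})$. It remains to note that
\[
Y\log(Y/y)-Y+y=\int_y^Y\frac{Y-u}u\,du\ge\frac{(Y-y)^2}{2\max(y,Y)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:J}
For $y>0$, let
\[
J(y)=y^{-\lambda}\int_{Y_1}^{Y_2}u^{\lambda-1/2}\,e\bigl(u\log(y/u)+u+1/8\bigr)\,du.
\]
Then
\[
J(y)=e(y)\bigl(W(y,Y_2)\one_{y\le2Y_2}-W(y,Y_1)\one_{y\le2Y_1}\bigr)+O(y^{-\lambda}Y_1^{\lambda-1/2}).
\]
\end{lemma}

\begin{proof}
Suppose first that $y\notin[Y_1/2,4Y_1]$. The derivative $\log(y/u)$ of the phase is monotonic and has absolute value at least $\log2$. Integration by parts gives $J(y)\ll y^{-\lambda}Y_1^{\lambda-1/2}$. The asserted main term is zero for $y>4Y_1$. For $y<Y_1/2$ it is $O(Y_1^{-1/2})$ by Lemma~\ref{lem:W}, and the error term absorbs it.

Now let $Y_1/2\le y\le4Y_1$. The function
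\[
w(v)=\sgn(v-1)\sqrt{2(v\log v-v+1)}
\]
is real analytic on $(0,\infty)$, with $w'>0$, $w(1)=0$ and $w'(1)=1$. Put $u=yv$, so that $1/4\le v\le4$, and take $w=w(v)$ as the variable. Then $u\log(y/u)+u=y-yw^2/2$. We can write $v^{\lambda-1/2}\,dv/dw=1+w\phi(w)$, where $\phi$ is smooth and depends only on $\lambda$. Thus
\[
J(y)=e(y+1/8)\sqrt y\int_{w(Y_1/y)}^{w(Y_2/y)}\bigl(1+w\phi(w)\bigr)e(-yw^2/2)\,dw.
\]
The term $1$ contributes exactly $e(y)(W(y,Y_2)-W(y,Y_1))$. The term $w\phi(w)$ contributes $O(y^{-1/2})$, by one integration by parts. By Lemma~\ref{lem:W}, inserting the two indicator functions costs $O(Y_1^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:left}]
Write the functional equation as $\zeta(z)=\chi(z)\zeta(1-z)$. For fixed $\beta$ and $t\to\infty$, we have \cite[(4.12.3)]{Titchmarsh}
\[
\chi(\beta+it)=(t/2\pi)^{1/2-\beta-it}e^{i(t+\pi/4)}\bigl(1+O(1/t)\bigr).
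\]
Let $z=-\lambda+2\pi iu$ with $Y_1\le u\le Y_2$, and take $\beta=\sigma-\lambda$ and $t=2\pi u+\tau$. Since
\[
t-t\log(t/2\pi)=2\pi(u-u\log u)-\tau\log u+O(1/u)
\]
and $(z/2\pi i)^{s-1}=u^{s-1}(1+O(1/u))$, we obtain
\[
g(z)=u^{\lambda-1/2}e(u-u\log u+1/8)\bigl(1+O(1/u)\bigr)\sum_{m\ge1}m^{s-1+z}.
\]
The series converges absolutely, because $1-\sigma+\lambda\ge1+\eta$. Hence
\[
I_{-\lambda}(x)=\sum_{m\ge1}m^{s-1}J(mx)+O(x^{-\lambda}Y_1^{\lambda-1/2}).
\]
By Lemma~\ref{lem:J}, the sum is $\widetilde A(x,Y_2)-\widetilde A(x,Y_1)+O(x^{-\lambda}Y_1^{\lambda-1/2})$. Summed over $x>\xi$, the errors are $O(Y_1^{(\lambda-1)/2})$, and \eqref{eq:exponents} finishes the proof.
\end{proof}

\section{Proof of Theorems~\ref{thm:bounded}, \ref{thm:power} and \ref{thm:unstar}}\label{sec:proofs}

The two kinds of inner sums in $S(Y)$ nearly agree where their ranges meet.

\begin{lemma}\label{lem:compare}
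For $Y\ge2$ and $\sqrt Y/2\le x\le2Y$,
\[
\widetilde A(x,Y)-A(x,Y)\ll(Y/x)^{\sigma-1}+Y^{-\kappa}\log Y.
\]
\end{lemma}

\begin{proof}
Put $U=Y/x$, so that $1/2\le U\le2\sqrt Y$. By \eqref{eq:star}, we have $Y/x^*\asymp U$ and $|Y/x^*-U|\ll Y/x^2\ll1$. So replacing $Y/x^*$ by $U$ in $A(x,Y)$ costs $O(U^{\sigma-1})$. By Lemma~\ref{lem:W}, the remaining difference is
\begin{align*}
&\ll\sum_{m\le2U}\frac{m^{\sigma-1}}{1+x|U-m|/\sqrt Y}\\
&\ll Y^{-1/2}\sum_{m\le U/2}m^{\sigma-1}+U^{\sigma-1}+Y^{-1/2}U^\sigma\log Y.
\end{align*}
The first and third terms are $O(Y^{-\kappa}\log Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Let $\Delta(N)=d^sZ(N)-S(d(N+1/2))$. Consider
\[
\sum_{x\in\cX,\ x\le\xi}A(x,Y)+\sum_{x\in\cX,\ x>\xi}\widetilde A(x,Y).
\]
For $Y=Y_1$ this is $S(Y_1)$. For $Y=Y_2$ it differs from $S(Y_2)$ only in the $O(1)$ terms with $\sqrt{Y_1}<x\le\sqrt{Y_2}$. By Lemma~\ref{lem:compare} and \eqref{eq:exponents}, the difference is $O(Y_1^{-\kappa}\log Y_1)$. Propositions~\ref{prop:residue}, \ref{prop:right} and \ref{prop:left} therefore give
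\[
\Delta(N_2)-\Delta(N_1)\ll N_1^{-\kappa+2\eta}
\]
for large $N_1$ and $N_1<N_2\le2N_1$. Summing over dyadic intervals extends this to all $N_2>N_1$. Hence $\Delta(N)$ has a limit $C$, and $\Delta(N)=C+O(N^{-\kappa+2\eta})$ for large $N$.

For bounded $N$, the quantity $\Delta(N)$ is bounded uniformly in $\alpha$. So $C=O(1)$, and the estimate holds for all $N\ge1$. It remains to take $\eta\le\epsilon/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
We may assume that $Y=d(N+1/2)\ge2$. Since $\sigma<1$, summing a geometric progression gives
\begin{equation}\label{eq:geometric}
\sum_{x\in\cX,\ x\le2Y}(Y/x)^{\sigma-1}\ll1.
\end{equation}
By Lemma~\ref{lem:compare}, it follows that
\[
S(Y)=\sum_{x\in\cX}A(x,Y)+O(1+Y^{-\kappa}\log^2Y).
\]
For $x\le2Y$, the difference $A(x,Y)-A(x,dN)$ has $O(1)$ terms, each of size $O((Y/x)^{\sigma-1})$. Now \eqref{eq:bounded} follows from \eqref{eq:geometric} and Theorem~\ref{thm:power}.
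\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unstar}]
Put $Y=dN$. By Lemma~\ref{lem:sumint} and \eqref{eq:geometric}, the double sums with $x^*$ and with $x$ differ by
\begin{equation}\label{eq:D}
\sum_{x\in\cX\setminus\mathbb Z,\ x\le2Y}D(x)+O(1),\qquad
D(x)=\int_{Y/x}^{Y/x^*}v^{s-1}e(\delta(x)v)\,dv.
\end{equation}
We must decide when this is bounded. Write $\mu(x)=\|x\|/x$. By \eqref{eq:star}, the interval of integration has length $O(Y\mu(x)/x)$. The trivial estimate and Lemma~\ref{lem:sumint} give
\begin{equation}\label{eq:D1}
D(x)\ll x^{-\sigma}Y^{\sigma-1}\min\bigl(Y\mu(x),1/\mu(x)\bigr)\le x^{-\sigma}Y^{\sigma-1/2}.
\end{equation}
If $\sigma\le1/2$, then $D(x)\ll x^{-1/2}$ for $x\le2Y$, and \eqref{eq:D} is bounded.

For the rest of the proof let $1/2<\sigma<1$, and allow constants to depend on $\alpha$. Put
\[
V(x)=x^{-\sigma}\mu(x)^{1-2\sigma}=x^{\sigma-1}\|x\|^{1-2\sigma}.
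\]
The condition \eqref{eq:dioph} says that $V$ is bounded on $\cX\setminus\mathbb Z$. The first inequality in \eqref{eq:D1} can be written as
\begin{equation}\label{eq:D2}
D(x)\ll V(x)\min\bigl((Y\mu(x)^2)^\sigma,(Y\mu(x)^2)^{\sigma-1}\bigr).
\end{equation}

Suppose that $V$ is bounded. For $n\in\mathbb Z$, consider the $x$ with $2^n\le Y\mu(x)^2<2^{n+1}$. Among them $\mu(x)$ varies by a bounded factor, while $x^{-\sigma}$ decreases geometrically. So the sum of $V(x)$ over these $x$ is at most a constant times its first term, and is $O(1)$. By \eqref{eq:D2}, the sum in \eqref{eq:D} is $\ll\sum_{n\in\mathbb Z}\min(2^{n\sigma},2^{n(\sigma-1)})\ll1$.

Conversely, suppose that $b$ is an integer and $V$ is unbounded. Then $\cX$ contains no integer, since otherwise all its large elements would be integers. There are arbitrarily large $x_0\in\cX$ such that $V(x_0)>V(x)$ for all smaller $x\in\cX$. Let $x_0\to\infty$ through these, so that $V(x_0)\to\infty$. Write $\delta_0=\delta(x_0)$ and $\mu_0=\mu(x_0)$. Once $V(x_0)\ge1$, we have
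\begin{equation}\label{eq:small}
|\delta_0|\le x_0^{-(1-\sigma)/(2\sigma-1)}.
\end{equation}
Choose $N$ with $Y=dN=\mu_0^{-2}+O(1)$. Across the interval of integration in $D(x_0)$, the phase changes by
\[
\delta_0\left(\frac Y{x_0^*}-\frac Y{x_0}\right)
=Y\left(-\log\Bigl(1-\frac{\delta_0}{x_0}\Bigr)-\frac{\delta_0}{x_0}\right)=\frac12+o(1),
\]
and $v^{s-1}=(Y/x_0)^{s-1}(1+o(1))$. Since $|\int_0^{1/2}e(w)\,dw|=1/\pi$, we obtain
\[
|D(x_0)|\sim\frac{(Y/x_0)^{\sigma-1}}{\pi|\delta_0|}\sim\frac{V(x_0)}\pi.
\]
Let $r$ be the largest integer with $b^r|\delta_0|<1/2$. Then $r\to\infty$, and $b^rx_0<1/\mu_0\le Y$. For $0\le h\le r$ we have $\delta(b^hx_0)=b^h\delta_0$ and $(b^hx_0)^*=b^hx_0^*$. A change of variable gives $D(b^hx_0)=b^{-hs}D(x_0)$, so
\begin{equation}\label{eq:peak}
\left|\sum_{h=0}^rD(b^hx_0)\right|\sim\frac{V(x_0)}{\pi|1-b^{-s}|}.
\end{equation}

It remains to show that the other terms of \eqref{eq:D} total $o(V(x_0))$. By \eqref{eq:D1}, those with $x>b^rx_0$ contribute $O(b^{-r\sigma}V(x_0))$. To treat $x<x_0$, note that $\|x_0/b\|\ge1/(2b)$. Otherwise we would have $\mu(x_0/b)=\mu_0$ and $V(x_0/b)>V(x_0)$. Also $\mu$ is non-increasing on $\cX$, since $\|bx\|\le b\|x\|$. Hence each $x<x_0$ has $\mu(x)\ge1/(2x_0)$, and so $Y\mu(x)^2\gg\delta_0^{-2}$. By \eqref{eq:D2} and \eqref{eq:small}, these $O(\log x_0)$ terms contribute
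\[
\ll V(x_0)|\delta_0|^{2-2\sigma}\log x_0=o(V(x_0)).
\]
Together with \eqref{eq:peak}, this shows that \eqref{eq:D} is unbounded.
\end{proof}

\end{document}
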